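# Quasi-Bernoulli measures need not be Gibbs: the sharp additive approximation of almost additive sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cuneo asked whether every almost additive sequence with bounded variation stays within bounded distance of the Birkhoff sums of a continuous function. We show that the answer is no on the one-sided and two-sided full shifts, and that failure is generic on every subshift of finite type with positive entropy and every infinite hyperbolic basic set. In particular, some quasi-Bernoulli measures are not Gibbs for any continuous potential. In the other direction, on every compact system the error can be made to grow as slowly as desired. We also characterize the Gibbs measures among invariant quasi-Bernoulli measures on one-sided shifts. For this we prove that the Ruelle operator of a potential satisfying Bowen's condition has a continuous positive eigenfunction, a point left open by Walters.

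## 1. Introduction

Let $T$ be a continuous map of a compact metric space $(X,d)$. Write $S_nf=\sum_{i<n}f\circ T^i$, and let $\|\cdot\|$ be the supremum norm. A sequence $F=(f_n)_{n\ge1}$ in $C(X)$ is **almost additive** if its defect
$$D(F)=\sup_{n,m\ge1}\|f_{n+m}-f_n-f_m\circ T^n\|$$
is finite. We put $f_0=0$.

The sequence has **bounded variation** if there are $\varepsilon,M>0$ such that, for all $n$, $|f_n(x)-f_n(y)|\le M$ whenever $d(T^ix,T^iy)<\varepsilon$ for $0\le i<n$. A function $f\in C(X)$ is a **Bowen potential** if $(S_nf)$ has bounded variation. We call $F$ **realizable** if
$$\sup_n\|f_n-S_nf\|<\infty\quad\text{for some }f\in C(X).$$

A fully supported probability $\mu$ on a shift space is **quasi-Bernoulli** if $C^{-1}\le\mu[uv]/(\mu[u]\mu[v])\le C$ for all admissible words $uv$. It is **Gibbs** for $f$ if, for some constant $P$,
$$\sup_{n,x}\big|\log\mu[x_0\dots x_{n-1}]-S_nf(x)+nP\big|<\infty .$$

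### The problem and previous results

Barreira [3] and Mummert [12] developed thermodynamic formalism for almost additive sequences. Cuneo [6] proved that for every such sequence there is $f\in C(X)$ with $\|f_n-S_nf\|=o(n)$. He then asked whether the theory with bounded variation reduces entirely to that of Bowen potentials. For $F$ almost additive with bounded variation, the questions are as follows (see also [10, Questions A and B]).

- **(Q1)** Is there a Bowen potential $f$ with $\|f_n-S_nf\|=o(n)$?
- **(Q2)** Is $F$ realizable? In particular, is every quasi-Bernoulli measure Gibbs for a continuous potential?

Bárány, Käenmäki and Morris [1] found a quasi-Bernoulli measure that is not Gibbs for any *Hölder* potential. Holanda and Santana [10] used it to refute the Hölder version of (Q1). They showed that (Q1) and (Q2) are equivalent for transitive maps with the closing property, discussed other settings where the two behave differently, and recorded the problem as open even for full shifts.

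Carrasco and Rodriguez Hertz [5] represented locally constant almost additive sequences by bounded *measurable* potentials with a weak Bowen property; see also [4]. To our knowledge, the continuous case has remained open.

### Results

Let $\Sigma$ be either $\{0,1\}^{\mathbb N_0}$ or $\{0,1\}^{\mathbb Z}$, with the shift $\sigma$.

**Theorem 1.** There is an explicit function $\varphi$ on finite binary words with $|\varphi(uv)-\varphi(u)-\varphi(v)|\le4$ for which the sequence $\Phi=(\varphi_n)$, $\varphi_n(x)=\varphi(x_0\dots x_{n-1})$, has the following properties on $\Sigma$.

1. No almost additive sequence $G$ with $D(G-\Phi)<1/2$ is realizable. In particular, $\Phi$ is not realizable.
2. No Bowen potential $f$ satisfies $\|\varphi_n-S_nf\|=o(n)$.

Moreover, for every $C>1$ there is an invariant quasi-Bernoulli measure on $\Sigma$ with constant $C$ that is not Gibbs for any continuous potential.

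Clearly $\Phi$ has bounded variation, so (Q1) and (Q2) both have negative answers.

Say that $(X,T)$ **contains a horseshoe** if there are $N\ge1$ and a compact set $Z=T^NZ$ such that $Z,TZ,\dots,T^{N-1}Z$ are disjoint and $(Z,T^N)$ is conjugate to $(\Sigma,\sigma)$. Standard examples are subshifts of finite type with positive entropy and infinite hyperbolic basic sets.

**Theorem 2.** If $(X,T)$ contains a horseshoe, the realizable sequences are nowhere dense among the almost additive sequences, for the seminorm $D$. If in addition $X$ is a subshift of finite type or a hyperbolic set, the same holds within the space of almost additive sequences with bounded variation.

The next theorem replaces Cuneo's $o(n)$ by the best possible bound.

**Theorem 3.** Let $F$ be almost additive on any $(X,T)$, and let $\omega(n)>0$ tend to infinity. Then there is $f\in C(X)$ with
$$\|f_n-S_nf\|\le D(F)+\omega(n)\qquad\text{for all }n\ge1.$$

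By Theorem 1, $\omega$ cannot be replaced by any bounded sequence, even one depending on $F$. The term $D(F)$ cannot be lowered either (Section 5).

Finally, we determine which invariant quasi-Bernoulli measures on a one-sided shift are Gibbs. This requires settling a second question. The Ruelle operator
$$L\psi(x)=\sum_{\sigma y=x}e^{f(y)}\psi(y)$$
has a continuous positive eigenfunction under Walters's condition [14]. Under the weaker Bowen condition, Walters [15] obtained a bounded measurable one; see also [7]. Johansson, Öberg and Pollicott [11] note that it is not clear whether a continuous eigenfunction follows from Bowen's condition. We show that it does.

**Theorem 4.** Let $X$ be a one-sided topologically mixing subshift of finite type.

1. For every Bowen potential $f$ there are $\rho>0$, a probability $\nu$ and a *continuous* $h>0$ such that $Lh=\rho h$ and $\rho^{-n}L^n\psi\to\nu(\psi)h$ uniformly for every $\psi\in C(X)$.
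2. An invariant probability $\mu$ is Gibbs for some continuous potential if and only if it is quasi-Bernoulli and $\mu[x_0\dots x_n]/\mu[x_1\dots x_n]$ converges uniformly in $x$.

### Method

The criterion in Section 2 comes from Hedges's work [8] on a different inverse problem: which measures are equilibrium states? He extends the data homogeneously to a cone of signed measures. By Hahn–Banach separation, a continuous potential exists exactly when this extension is weak-$*$ upper semicontinuous at zero. His counterexample takes two limits in order. An inner scale tends to infinity first, so that continuous functions cannot see the fine structure. An outer parameter then makes the unseen contribution unbounded.

We adapt the criterion to orbit segments. Our counterexample also takes limits in order, through arbitrarily many scales. The new difficulty is that contributions from all scales must add up along one orbit segment, while the defect stays bounded for every concatenation of words. Theorems 3 and 4 have separate, direct proofs.

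## 2. The cone criterion

Let $\mathcal M(X)=C(X)^*$ carry the weak-$*$ topology, and put $\Lambda(x,n)=\sum_{i<n}\delta_{T^ix}$. For $K\ge0$, let $\mathcal H_K(F)\subset\mathcal M(X)\times\mathbb R$ be the closed convex cone generated by $(0,-1)$ and all the points
$$\big(\Lambda(x,n),\,f_n(x)-K\big),\qquad\big(-\Lambda(x,n),\,-f_n(x)-K\big).$$

**Proposition 5.** There is $f\in C(X)$ with $\sup_n\|f_n-S_nf\|\le K$ if and only if $(0,1)\notin\mathcal H_K(F)$.

*Proof.* This is the argument of [8, Theorem 1]. Given $f$, the cone lies in the closed half-space $\{(\lambda,s):s\le\lambda(f)\}$, which omits $(0,1)$.

Conversely, separate $(0,1)$ strictly from the cone by a continuous linear functional $(\lambda,s)\mapsto cs-\lambda(g)$, where $g\in C(X)$. The functional is bounded above on a cone, so its supremum there is $0$. Hence $c>0$. Evaluating on the generators shows that $f=g/c$ works. ∎

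We need only the first implication. The second shows that every counterexample must come from signed measures that tend to zero while retaining a positive value.

Suppose $T^hy=y$. The numbers $a_m=f_{mh}(y)$ satisfy $|a_{m+m'}-a_m-a_{m'}|\le D(F)$. Therefore $\bar f_h(y)=\lim_m f_{mh}(y)/m$ exists, and
$$|\bar f_h(y)-f_h(y)|\le D(F).\tag{1}$$
Divide the generators with $x=y$ and $n=mh$ by $m$, and let $m\to\infty$. The penalty $K$ disappears:
$$\pm\big(\Lambda(y,h),\bar f_h(y)\big)\in\mathcal H_K(F).\tag{2}$$

## 3. The construction

Intervals of positions are intervals of integers, and $w[i,j)$ denotes $w_i\dots w_{j-1}$. Periods need not be minimal.

### 3.1. A hierarchy of periodic points

Put $n_0=1$ and $n_k=100^kn_{k-1}$. For a finite set $A\subset\{1,2,\dots\}$, define $x^A\in\{0,1\}^{\mathbb Z}$ by
$$x^A_i=\#\{k\in A:\ n_k\mid i\}\pmod 2 .$$
Let $Y_k$ be the set of all shifts of the points $x^A$ with $\max A=k$. These points have period $n_k$. They do not have period $n_{k-1}$, since $x^A_0\ne x^A_{n_{k-1}}$.

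Let $W_k$ be the set of words of length $2n_k$ occurring in points of $Y_k$. Each has the form $zz$, where the periodic repetition of $z$ lies in $Y_k$. In particular, no word of $W_k$ occurs in a point of period $n_{k-1}$.

A position $i$ of a finite or bi-infinite word $w$ is **$k$-marked** if the window $w[i,i+2n_k)$ exists and belongs to $W_k$. A **$k$-run** is a maximal interval of $k$-marked positions.

**Lemma 6.** Let $y=\sigma^sx^A$ and $m=\max A$.

- (a) If $k\notin A$, no position of $y$ is $k$-marked.
- (b) Every position of $y$ is $m$-marked.
- (c) If $k\in A$ and $k<m$, there is a nonempty set $E\subset-s+n_{k+1}\mathbb Z$ with $E+n_m=E$ such that $i$ is $k$-marked if and only if $[i,i+2n_k)\cap E=\emptyset$.

*Proof.* We may assume $s=0$. Put $A'=A\cap[1,k]$ and
$$E=\{i:x^A_i\ne x^{A'}_i\}\subset n_{k+1}\mathbb Z.$$
If $k\ge m$, then $E$ is empty. If $k<m$, then $E$ has period $n_m$ and contains $n_l$, where $l=\min(A\setminus A')$.

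A window of length $2n_k$ that meets $E$ meets it exactly once. Since $x^{A'}$ has period $n_k$, such a window is not of the form $zz$, so it is not in $W_k$.

A window that misses $E$ occurs in $x^{A'}$. This point belongs to $Y_k$ if $k\in A$, and has period $n_{k-1}$ otherwise. All three statements follow. ∎

### 3.2. The function $\varphi$

Let $\theta:\mathbb R\to[-1,1]$ be the odd, $1$-periodic, continuous function that equals $0$ on $[0,\frac1{10}]\cup[\frac4{10},\frac12]$, equals $1$ on $[\frac2{10},\frac3{10}]$, and is affine on the two remaining subintervals of $[0,\frac12]$. It is $10$-Lipschitz.

Put $j_k(t)=\theta(t/n_{k+1})$. For a finite word $w$, define
$$\varphi^{(k)}(w)=\sum_{I\text{ a }k\text{-run of }w}j_k(|I|),\qquad\varphi(w)=\sum_{k\ge1}\varphi^{(k)}(w).$$
Only finitely many terms are nonzero. We will use two properties of $j_k$:
$$j_k(t)=0\ \text{ if }\operatorname{dist}(t,n_{k+1}\mathbb Z)\le3n_k,\qquad j_k(t)=1\ \text{ if }\operatorname{dist}\big(t,\tfrac14n_{k+1}+n_{k+1}\mathbb Z\big)\le3n_k.\tag{3}$$

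In Lemma 6(c), the run between consecutive points $e<e'$ of $E$ is $[e+1,e'-2n_k]$. Its length satisfies
$$e'-e-2n_k\equiv-2n_k\pmod{n_{k+1}},\tag{4}$$
so it contributes zero. Because $j_k$ is odd, cutting such a run produces two contributions that almost cancel. This is what keeps the defect bounded.

**Lemma 7.** For all words $u,v$, we have $|\varphi(uv)-\varphi(u)-\varphi(v)|\le4$.

*Proof.* Index $w=uv$ so that $v$ starts at position $0$. Put
$$\Delta_k=\varphi^{(k)}(w)-\varphi^{(k)}(u)-\varphi^{(k)}(v),\qquad\varepsilon_k=20n_k/n_{k+1},\qquad J_k=[-2n_k+1,-1].$$
No position of $J_k$ is $k$-marked in $u$ or in $v$. A position outside $J_k$ is $k$-marked in $w$ exactly when it is $k$-marked in $u$ or in $v$. Call $k$ *active* if all positions of $J_k$ are $k$-marked in $w$.

Suppose $k$ is not active. For each $k$-run $I$ of $w$, the set $I\setminus J_k$ is empty or is a single $k$-run of $u$ or $v$. Each $k$-run of $u$ or $v$ arises exactly once in this way. The total length removed is at most $2n_k$. Since $j_k(0)=0$ and $j_k$ is $(10/n_{k+1})$-Lipschitz, we get $|\Delta_k|\le\varepsilon_k$.

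Suppose $k$ is active. The run of $w$ containing $J_k$ has $a\ge0$ positions to the left of $J_k$ and $b\ge0$ to its right. All other runs are unchanged, so
$$\Delta_k=j_k(a+b+2n_k-1)-j_k(a)-j_k(b).\tag{5}$$
If there are active indices, let $m$ be the largest. By (5), $|\Delta_m|\le3$. Since $-n_m\in J_m$, the word $w$ agrees on $[-n_m,n_m)$ with some $y\in Y_m$.

Now let $k<m$ be active. The positions of $J_k$ are then $k$-marked in $y$. So case (c) of Lemma 6 applies, and its set $E$ misses $[-2n_k+1,2n_k-2]$. Let $e<0\le e'$ be consecutive points of $E$. Since $E$ has period $n_m$, we have $[e,e']\subset[-n_m,n_m)$.

In $y$, the positions $e+1,\dots,e'-2n_k$ are $k$-marked, while $e$ and $e'-2n_k+1$ are not. All the windows involved lie in $[e,e']$, so the same holds in $w$. By (4),
$$a+b+2n_k-1\equiv-2n_k\pmod{n_{k+1}}.$$
Thus the first term of (5) vanishes, and $j_k(b)=-j_k(a+4n_k-1)$. Hence $|\Delta_k|\le2\varepsilon_k$.

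Altogether, $\sum_k|\Delta_k|\le3+2\sum_k\varepsilon_k<4$. ∎

### 3.3. Test orbits

Choose positive integers $k_1,\dots,k_r$ with $k_{i+1}\ge k_i+2$. Put $t_0=0$ and
$$p_i=n_{k_i},\qquad h_i=\tfrac14n_{k_i+1},\qquad s_i=\tfrac12(p_1+\dots+p_i),\qquad t_i=h_1+\dots+h_i,$$
$$y_i=\sigma^{s_i}x^{\{k_1,\dots,k_i\}}.$$
The point $y_i$ has period $p_i$, and hence period $h_i$. The growth of $(n_k)$ gives
$$\tfrac12p_i\le s_i\le\tfrac34p_i,\qquad t_{i-1}\le p_i.$$
For $l>i$, both $p_l/2$ and $h_l$ are multiples of $n_{k_i+1}$.

**Lemma 8.**

- (a) For $i\ge2$ and fixed $k_1,\dots,k_{i-1}$, we have $y_i\to y_{i-1}$ as $k_i\to\infty$.
- (b) $|\varphi_n(y_i)|\le2i$ for all $n$. In particular, $\bar\varphi_{h_i}(y_i)=0$.
- (c) $\varphi_{t_r}(y_r)=r$.

*Proof.* (a) Since $p_{i-1}$ divides $p_i/2$, we have $y_{i-1}=\sigma^{s_i}x^{\{k_1,\dots,k_{i-1}\}}$. So $y_i$ and $y_{i-1}$ differ exactly on $-s_i+p_i\mathbb Z$. This set misses $(-p_i/4,p_i/4)$.

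(b) By Lemma 6, only the levels $k_1,\dots,k_i$ contribute. At level $k_i$ there is at most one run. At each lower level, (3) and (4) show that only the first and last runs can contribute.

(c) We show that each level $k_i$ contributes exactly $1$. At level $k_r$ there is a single run. Its length $t_r-2p_r+1$ is within $2p_r$ of $h_r$, so it contributes $1$ by (3).

Let $i<r$ and $N=n_{k_i+1}=4h_i$. The set $E$ for $y_r$ at level $k_i$ lies in $-s_r+N\mathbb Z=-s_i+N\mathbb Z$. It meets $[0,t_r)$, because $t_r\ge p_r$. Let $e$ and $e'$ be its first and last points there. The runs between $e$ and $e'$ contribute zero.

We have $e\ge N-s_i$. The run before $e$ has length $e-2p_i+1$, which is within $3p_i$ of a multiple of $N$. It also contributes zero.

Finally, $t_r-e'$ is positive and congruent modulo $N$ to $t_i+s_i\in[h_i,h_i+2p_i]$. So there is a run after $e'$, of length $t_r-e'-2p_i$. Modulo $N$, this length is within $2p_i$ of $N/4$. The run contributes $1$. ∎

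## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

In the one-sided case, replace each $y_i$ by its restriction to the nonnegative coordinates. Lemma 8 is unaffected.

**Part 1.** Write $G=(g_n)$, $U=G-\Phi=(u_n)$ and $\delta=D(U)<1/2$. Fix $K\ge0$ and a weak-$*$ neighbourhood $V$ of $0$. Choose $r$ with $(1-2\delta)r\ge K+2$, and consider
$$\lambda=\Lambda(y_r,t_r)-\sum_{i=1}^r\Lambda(y_i,h_i).$$
Since $\sigma^{h_i}y_i=y_i$, we have $\Lambda(y_i,t_i)=\Lambda(y_i,h_i)+\Lambda(y_i,t_{i-1})$. Therefore
$$\lambda=\sum_{i=2}^r\big(\Lambda(y_i,t_{i-1})-\Lambda(y_{i-1},t_{i-1})\big).$$
Both $t_{i-1}$ and $y_{i-1}$ are fixed before $k_i$ is chosen. By Lemma 8(a), we can choose $k_2,\dots,k_r$ successively so large that
$$\lambda\in V\qquad\text{and}\qquad\sum_{i=2}^r|u_{t_{i-1}}(y_i)-u_{t_{i-1}}(y_{i-1})|\le1.$$

Almost additivity and (1) give
$$|u_{t_i}(y_i)-\bar u_{h_i}(y_i)-u_{t_{i-1}}(y_i)|\le2\delta.$$
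Summing over $i$, we obtain
$$\Big|u_{t_r}(y_r)-\sum_{i=1}^r\bar u_{h_i}(y_i)\Big|\le2\delta r+1.$$
The corresponding difference for $\Phi$ equals $r$, by Lemma 8(b) and (c). Hence
$$R:=g_{t_r}(y_r)-\sum_{i=1}^r\bar g_{h_i}(y_i)\ge(1-2\delta)r-1\ge K+1.$$

By (2), $(\lambda,R-K)\in\mathcal H_K(G)$, and therefore $(\lambda,1)\in\mathcal H_K(G)$. Since $V$ was arbitrary and the cone is closed, $(0,1)\in\mathcal H_K(G)$. This holds for every $K$, so $G$ is not realizable by Proposition 5.

**Part 2.** This follows from the Livšic theorem of [10]; we include the short argument. Suppose such an $f$ exists. Then $S_nf(y)=\bar\varphi_n(y)$ whenever $\sigma^ny=y$.

After discarding boundedly many terms at the ends of the sums, Bowen's condition gives $M$ such that
$$|S_nf(x)-S_nf(y)|\le M\quad\text{whenever }x[0,n)=y[0,n).\tag{6}$$
Given $x$ and $n$, take $y$ of period $n$ with $y[0,n)=x[0,n)$. By (1) and (6), $|S_nf(x)-\varphi_n(x)|\le M+4$. This contradicts Part 1.

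**The measure.** We use the standard construction (cf. [3, 12]). Let $\beta>0$, $\eta=4\beta$ and $Z_n=\sum_{|w|=n}e^{\beta\varphi(w)}$. Then $|\log Z_{n+m}-\log Z_n-\log Z_m|\le\eta$. So there is $P$ with $|\log Z_n-nP|\le\eta$ for all $n$.

Choose a word of length $N$ at random with weights $e^{\beta\varphi}/Z_N$. By Lemma 7, the probability of seeing $w$ at a position $i\in[0,N-|w|]$ is within a factor $e^{2\eta}$ of
$$e^{\beta\varphi(w)}Z_iZ_{N-i-|w|}/Z_N.$$
Repeat the random word periodically, shift it by an independent uniform element of $[0,N)$, and take a weak-$*$ limit point of the resulting laws as $N\to\infty$. This gives an invariant probability $\mu$ with
$$\big|\log\mu[w]-\beta\varphi(w)+|w|P\big|\le5\eta\quad\text{for all }w.$$
Thus $\mu$ is quasi-Bernoulli with constant $e^{16\eta}$, which is at most $C$ for small $\beta$. If $\mu$ were Gibbs for a continuous $f$, then $f/\beta$ plus a constant would realize $\Phi$. ∎

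### Proof of Theorem 2

Identify $Z$ with $\Sigma$, and let $Z_a$ be the set of its points with zeroth symbol $a$. Choose Lipschitz functions $\chi_0,\chi_1:X\to[0,1]$ with disjoint supports, such that $\chi_a=1$ on $Z_a$ and both vanish on $TZ\cup\dots\cup T^{N-1}Z$. Put $\chi_*=1-\chi_0-\chi_1$.

Extend $\varphi$ to words over $\{0,1,*\}$ by erasing the stars. Lemma 7 still holds. Define
$$f_n(x)=\sum_{w\in\{0,1,*\}^n}\varphi(w)\prod_{i<n}\chi_{w_i}(T^ix).$$
This is the expectation of $\varphi$ on a random word with independent letters. Hence $F=(f_n)$ satisfies $D(F)\le4$.

Since $\varphi$ vanishes on single letters, Lemma 7 shows that changing one letter changes $\varphi$ by at most $16$. Changing the laws of the letters one at a time gives a constant $C_0$ with
$$|f_n(x)-f_n(y)|\le C_0\sum_{i<n}d(T^ix,T^iy).\tag{7}$$
On a hyperbolic set, or a subshift of finite type with its usual metric, two orbits that stay sufficiently close for $n$ steps satisfy $d(T^ix,T^iy)\le C_1\tau^{\min(i,n-i)}$ with $\tau<1$. In these cases (7) shows that $F$ has bounded variation.

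On $Z$ we have $f_{nN}=\varphi_n$. If $G=(g_n)$ is realized by $g$, then $(g_{nN}|_Z)_n$ is realized for $T^N|_Z$ by $S_Ng$. Theorem 1 therefore gives $D(G-F)\ge1/2$.

So in any linear space of almost additive sequences containing $F$, the closure of the realizable sequences is a proper linear subspace. Such a subspace has empty interior. ∎

## 5. Proof of Theorem 3

We combine the averaging from Burkholder's proof of Kingman's theorem, also used in [5], with a quantitative form of Cuneo's completeness argument [6].

Write $D=D(F)$, and put $F(i,j)=f_{j-i}\circ T^i$ for $0\le i\le j$. Define
$$b_N=\frac1N\sum_{t=1}^N\big(F(0,t)-F(1,t)\big)\in C(X).$$

**Step 1: one scale.** We claim that
$$\|S_nb_N-f_n\|\le D(1+n/N).\tag{8}$$
Put $\alpha_t=\max(0,t-N)$ and $\beta_t=\min(n,t)$. Telescoping gives
$$N\,S_nb_N=\sum_{i=0}^{n-1}\sum_{t=i+1}^{i+N}\big(F(i,t)-F(i+1,t)\big)=\sum_{t=1}^{n+N-1}\big(F(\alpha_t,t)-F(\beta_t,t)\big).$$
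The summand equals $F(\alpha_t,\beta_t)$ for $t\le n$. It is within $D$ of $F(\alpha_t,\beta_t)$ for the other $N-1$ values of $t$.

As $t$ ranges over one residue class modulo $N$, the intervals $[\alpha_t,\beta_t)$ partition $[0,n)$. These $N$ partitions have $n+N-1$ intervals in total, and hence $n-1$ cuts in total. So
$$\Big\|\sum_tF(\alpha_t,\beta_t)-Nf_n\Big\|\le(n-1)D.$$
This proves (8).

**Step 2: all scales.** Let $(N_k)_{k\ge1}$ be positive integers with $N_{k+1}\ge2N_k$. Put
$$d_k=b_{N_{k+1}}-b_{N_k},\qquad e_k=S_{N_k}d_k/N_k.$$
By (8), $\|S_id_k\|\le4D$ for $i\le N_k$. Hence $\|e_k\|\le4D/N_k$. Also, for every $n$,
$$\|S_n(e_k-d_k)\|=\Big\|\frac1{N_k}\sum_{i<N_k}\big((S_id_k)\circ T^n-S_id_k\big)\Big\|\le8D.$$

The series $f=b_{N_1}+\sum_ke_k$ converges uniformly. Given $n$, let $r=r(n)=\#\{k:N_k\le n\}$, and write
$$f=b_{N_{r+1}}+\sum_{k\le r}(e_k-d_k)+\sum_{k>r}e_k.$$
The last sum has norm at most $8D/N_{r+1}$. Therefore
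$$\|S_nf-f_n\|\le D+8Dr+9Dn/N_{r+1},\qquad\text{where }n<N_{r+1}.\tag{9}$$

**Step 3: choice of scales.** Choose $m_0$ such that $D(8\sqrt{\omega(n)}+9)\le\omega(n)$ for all $n\ge m_0$. Then choose the $N_k$ so large that:

- $N_1>m_0$, and $9Dn/N_1\le\omega(n)$ for $n<m_0$;
- $\omega(n)\ge k^2$ for all $n\ge N_k$.

Then $r(n)=0$ for $n<m_0$, and $r(n)\le\sqrt{\omega(n)}$ for all $n$. In both ranges of $n$, (9) is at most $D+\omega(n)$. ∎

To see that the term $D(F)$ is sharp, take $f_n\equiv1$ for $n\ge1$, so that $D(F)=1$. If $\|f_n-S_nf\|=o(n)$, then $f$ has integral zero for every invariant probability. Integrating gives $\|f_n-S_nf\|\ge1$ for every $n$.

## 6. The one-sided case

### Proof of Theorem 4(1)

**Step 1: a Harnack inequality.** This step is standard. Present $X$ by a transition matrix on $\kappa$ symbols. By mixing, there is $p$ such that any two symbols can be joined through a word of length exactly $p$. Let $M$ be as in (6).

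Let $\psi\ge0$ depend only on the first $m\ge1$ coordinates. Then
$$L^{m+p}\psi(x)=\sum_{|w|=m}\psi(w)\sum_{|v|=p,\ wvx\in X}e^{S_{m+p}f(wvx)}.$$
For each admissible $w$, the inner sum has between $1$ and $\kappa^p$ terms. Hence
$$\max L^{m+p}\psi\le B\min L^{m+p}\psi,\qquad B=\kappa^pe^{M+2p\|f\|}.\tag{10}$$

The Schauder–Tychonoff theorem, applied to $\nu\mapsto L^*\nu/\nu(L1)$, gives a probability $\nu$ and $\rho>0$ with $L^*\nu=\rho\nu$. The functions $q_n=\rho^{-n}L^n1$ have $\nu$-integral $1$. By (10), $B^{-1}\le q_n\le B$ for $n>p$.

**Step 2: a continuous eigenfunction.** We compare semicontinuous envelopes, as in the Barles–Perthame method for viscosity solutions [2]. A related rigidity property of one-sided coboundaries is due to Quas [13].

Let $h^+$ be the least upper semicontinuous majorant of $\limsup_nq_n$. Let $h^-$ be the greatest lower semicontinuous minorant of $\liminf_nq_n$. Both take values in $[B^{-1},B]$.

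The operator $L$ acts on all bounded functions and preserves order. It also preserves each kind of semicontinuity, because $f$ is continuous and each of the finitely many branches $x\mapsto ax$ is continuous on a clopen domain.

From $Lq_n=\rho q_{n+1}$ we get $\rho\limsup_nq_n\le Lh^+$. The right side is upper semicontinuous, so it also dominates $\rho h^+$. Arguing symmetrically for $h^-$, we obtain
$$Lh^+\ge\rho h^+,\qquad Lh^-\le\rho h^-.\tag{11}$$

The upper semicontinuous function $h^+/h^-$ attains its maximum $c$ at some point $x_*$. The function $v=ch^--h^+$ is nonnegative and lower semicontinuous. It satisfies $v(x_*)=0$ and $Lv\le\rho v$. Therefore
$$0\le L^nv(x_*)\le\rho^nv(x_*)=0\quad\text{for all }n.$$
So $v$ vanishes on $\bigcup_n\sigma^{-n}\{x_*\}$, which is dense. The set $\{v\le0\}$ is closed, so $v\equiv0$.

Thus $h^+=ch^-$ is both upper and lower semicontinuous, and (11) gives $Lh^+=\rho h^+$. Put $h=h^+/\nu(h^+)$.

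**Step 3: uniform convergence.** Put
$$g=\frac{e^fh}{\rho\,h\circ\sigma},\qquad Q\psi=\frac{L(h\psi)}{\rho h}.$$
Then $\log g$ is a Bowen potential, $Q$ is its Ruelle operator, and $Q1=1$. So (10) holds for $Q$ with some constant $B'$.

Write $\operatorname{osc}=\max-\min$. The sequence $\operatorname{osc}Q^n\psi$ is nonincreasing; call its limit $\ell(\psi)$. For locally constant $\psi$, applying (10) to $\psi-\min\psi$ gives
$$\ell(\psi)\le(1-1/B')\operatorname{osc}\psi.$$
This extends to all $\psi\in C(X)$ by uniform approximation. Apply it to $Q^k\psi$ and let $k\to\infty$. We get $\ell(\psi)\le(1-1/B')\ell(\psi)$, so $\ell(\psi)=0$.

The probability $\mu_f=h\nu$ satisfies $Q^*\mu_f=\mu_f$. Hence $Q^n\psi\to\mu_f(\psi)$ uniformly. Replacing $\psi$ by $\psi/h$ completes the proof. ∎

### Proof of Theorem 4(2)

Suppose $\mu$ is Gibbs for $f\in C(X)$, with constant $P$. The definition shows directly that $\mu$ is quasi-Bernoulli and that $f$ is a Bowen potential. Take $g$, $Q$ and $\mu_f$ as above.

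The identity $Q^n(\psi\cdot\chi\circ\sigma^n)=\chi\,Q^n\psi$ and Step 3 show that $\mu_f$ is invariant and mixing. It has full support, since $Q^{|w|+p}1_{[w]}>0$ for admissible $w$. For $|w|=n$,
$$\mu_f[w]=\int_{\{y:\,wy\in X\}}e^{S_n\log g(wy)}\,d\mu_f(y).$$
This is comparable to $\rho^{-n}e^{S_nf(x)}$, uniformly in $n$, $w$ and $x\in[w]$.

Summing the estimates for $\mu$ and $\mu_f$ over words of length $n$ shows that $\rho=e^P$. So $\mu$ is bounded by a constant multiple of $\mu_f$, and ergodicity gives $\mu=\mu_f$. Consequently, for $n\ge1$,
$$\mu[x_0\dots x_n]=\int_{[x_1\dots x_n]}g(x_0y)\,d\mu(y).$$
Since $g$ is continuous, the ratios converge uniformly to $g$.

Conversely, suppose $\mu$ is quasi-Bernoulli with constant $C$ and the ratios converge uniformly to $g$. Then $g$ is continuous, and $g\ge C^{-1}\min_a\mu[a]>0$. Moreover,
$$e^{S_n\log g(x)}=\lim_{N\to\infty}\frac{\mu[x_0\dots x_N]}{\mu[x_n\dots x_N]}$$
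is within a factor $C$ of $\mu[x_0\dots x_{n-1}]$. So $\mu$ is Gibbs for $\log g$. ∎

### The one-sided and two-sided problems differ

The following renewal example, of the type introduced by Hofbauer [9], shows that the one-sided obstruction alone does not give Theorem 1 for two-sided shifts.

Let $\mu$ be the stationary binary process in which the numbers of zeros between consecutive ones are independent, with law
$$\pi_t=\tfrac3{14}\,2^{-t}\big(2+(-1)^t\big),\qquad t\ge0.$$
Put $R_t=\sum_{s\ge t}\pi_s=2^{-t}(6+(-1)^t)/7$. Then
$$\mu[0^a10^{t_1}1\cdots0^{t_k}10^b]=\mu[1]\,R_a\,\pi_{t_1}\cdots\pi_{t_k}\,R_b,$$
and $\mu[0^n]$ is comparable to $2^{-n}$. So $\mu$ is quasi-Bernoulli.

On the cylinder $[0^{t+1}1]$, the ratios in Theorem 4(2) converge to $R_{t+1}/R_t$. This alternates between $5/14$ and $7/10$ as $t$ increases, so the limit cannot be continuous at $0^\infty$. Hence $\mu$ is not Gibbs for any continuous one-sided potential.

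On the two-sided shift, define $f$ as follows.

- If $x_0=1$, put $f(x)=\log\frac3{14}+x_1\log3$.
- If $x_0$ lies in a maximal block of zeros of length $t\le\infty$, put $f(x)=-\log2+t^{-1}\log(2+(-1)^t)$, where the last term is $0$ for $t=\infty$.

This function is continuous. Its sum over a complete block $10^t$ is $\log\pi_t$, and its sum over any $a$ consecutive zeros is $-a\log2+O(1)$. So $\mu$ is Gibbs for $f$.

In particular, $f$ is a Bowen potential that is not cohomologous, through any bounded transfer function, to a continuous function of the nonnegative coordinates.
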